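\documentclass[12pt]{article}
\usepackage[a4paper, margin=1.2in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[british]{babel}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\saw}[1]{\left(\!\left(#1\right)\!\right)}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Hei}{Hei}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{remark}
\newtheorem*{example*}{Example}

\title{Classifying Plumbed 3-Manifolds of Positive Genus up to Rational Homology Cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

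\maketitle

\begin{abstract}
We study $3$-manifolds obtained by gluing Seifert fibred spaces with orientable bases of positive genus along a tree of tori. We show that two such manifolds, not both Seifert fibred with Euler number zero, are rational homology cobordant if and only if their plumbing trees differ by pairs of complementary legs. The answer is the same in the smooth and the topological category.

In particular, we classify the Seifert fibred spaces with orientable base of positive genus and non-zero Euler number up to rational homology cobordism. For Euler number zero we obtain a partial classification, which covers all pairs of spaces with odd numbers of singular fibres.
\end{abstract}

\section{Introduction}

A \emph{rational homology cobordism} between closed oriented $3$-manifolds $Y$ and $Y'$ is a compact oriented $4$-manifold $W$ with $\partial W=-Y\sqcup Y'$ such that both inclusions induce isomorphisms on rational homology. Deciding when one exists is an old problem, whose case $Y'=S^3$ is Casson's Problem 4.5 in \cite{kirby}. Complete answers are rare, even among plumbed manifolds. The model result is Lisca's smooth classification of connected sums of lens spaces \cite{lisca1,lisca2}.

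Aceto \cite{aceto} took up the problem for plumbed manifolds with positive first Betti number, where it is related to the concordance of links. Within a family containing the Seifert fibred spaces over $S^2$ with Euler number zero, he determined which manifolds are smoothly rational homology cobordant to $S^1\times S^2$. Issa and McCoy \cite{issamccoy} gave a short proof in the Seifert fibred case, and Simone \cite{simone} answered the same question for torus bundles. These results rest on Donaldson's theorem, and they describe a single cobordism class. In another direction, Cochran and Tanner \cite{cochrantanner} found homology cobordism classes containing no Seifert fibred space, and Doig and Horn \cite{doighorn} found classes containing no graph manifold.

The basic source of rational homology cobordisms between plumbed manifolds is the cancellation of two complementary legs, used by Lecuona \cite{lecuona} and Aceto \cite{aceto}. For rational homology spheres it is far from the only source. This paper addresses the following question.

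\begin{question}\label{q:main}
When are two plumbed $3$-manifolds with positive first Betti number rational homology cobordant? Do complementary legs account for all the relations between them?
\end{question}

\subsection{Plumbing Trees of Positive Genus}

A \emph{plumbing tree} $\Gamma$ is a finite tree in which every vertex $v$ has a weight $e_v\in\Z$ and a genus $g_v\geq 0$. We write $X_\Gamma$ for the corresponding plumbing of disc bundles over closed oriented surfaces, and $Y_\Gamma$ for its boundary.

\begin{dfn}
A \emph{node} of $\Gamma$ is a vertex of positive genus. The tree $\Gamma$ is \emph{admissible} if it has a node, and every other vertex has degree at most $2$ and weight at most $-2$.
\end{dfn}

By Neumann's plumbing calculus \cite{neumann}, admissible trees describe exactly the closed oriented manifolds obtained by gluing Seifert fibred spaces with orientable bases of positive genus along a tree of tori.

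Deleting the nodes of an admissible tree leaves a collection of chains. A chain attached to one node is a \emph{leg}, and a chain joining two nodes is a \emph{bridge}. An edge between two nodes counts as an empty bridge. If a chain has weights $-a_1,\dots,-a_k$ when read from a node $v$, then its \emph{fraction} at $v$ is the reduced fraction $q/p\in(0,1)$ given by
\[ \frac pq=a_1-\cfrac{1}{a_2-\cfrac{1}{\ddots-\cfrac{1}{a_k}}}. \]
An empty bridge has fraction $0/1$. The fraction determines the chain.

Two legs at the same node $v$ are \emph{complementary} if their fractions add up to $1$. To \emph{cancel} them is to delete both and add $1$ to $e_v$. Cancelling as long as possible gives the \emph{reduced tree} $\Gamma^{\mathrm{red}}$, which is well defined up to isomorphism. The \emph{Euler number} $\varepsilon_v$ of a node is the sum of $e_v$ and the fractions of all the legs and bridges at $v$. It is unchanged by cancellation. We call $\Gamma$ \emph{exceptional} if it has just one node and that node has Euler number zero.

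\begin{thmalph}\label{thm:trees}
Let $\Gamma$ and $\Gamma'$ be admissible trees, not both exceptional. The following are equivalent.
\begin{enumerate}
\item There is a topological rational homology cobordism between $Y_\Gamma$ and $Y_{\Gamma'}$.
\item There is a smooth rational homology cobordism between $Y_\Gamma$ and $Y_{\Gamma'}$.
\item The reduced trees of $\Gamma$ and $\Gamma'$ are isomorphic, by an isomorphism preserving weights and genera.
\end{enumerate}
\end{thmalph}

\noindent The theorem allows any number of nodes, and the intersection forms may be indefinite or degenerate. To our knowledge it is new even for trees with one node.

The proof uses Casson--Gordon invariants \cite{cassongordon}. These are preserved by a $\Z/\ell$-homology cobordism when the character has prime order $\ell$, as in the work of Gilmer and Livingston \cite{gilmerlivingston}. A rational homology cobordism is only known to be a $\Z/\ell$-homology cobordism for large $\ell$. If the intersection form of $X_\Gamma$ is non-degenerate, a character of $Y_\Gamma$ of large prime order vanishes on all the fibres. However, positive genus lets us send the fibres non-trivially to the centre of a Heisenberg group. Letting $\ell$ tend to infinity, we extract from the resulting signatures a piecewise quadratic function on a real vector space. The discontinuities of its differential locate the nodes, and the discontinuities of the function itself record the bridges and the legs.

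Signatures associated with nilpotent and solvable groups were used to study link concordance and homology cobordism by Levine \cite{levine} and Harvey \cite{harvey}, and iterated covers of prime power order by Cha \cite{cha}. Reading a cabling structure from the jumps of a signature function goes back to Litherland \cite{litherland}. Our contribution is to compute such invariants for admissible trees and to show that, together with twisted Betti numbers, they are complete.

\subsection{Seifert Fibred Spaces}

Write $M(g;e;x_1,\dots,x_k)$ for the boundary of the star-shaped plumbing whose centre has genus $g\geq0$ and weight $e$, and whose legs have fractions $x_1,\dots,x_k$. These are the oriented Seifert fibred spaces with orientable base, and the Euler number is $\varepsilon=e+\sum x_i$. Let
\[ \saw{t}=\begin{cases} t-\lfloor t\rfloor-\frac12 & \text{if } t\notin\Z,\\ 0&\text{if } t\in\Z\end{cases} \]
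be the sawtooth function, which is odd and $1$-periodic. Put
\[ J(n)=\sum_{i=1}^k\saw{nx_i}, \qquad d=\gcd\{n\in\Z : J(n)\neq0\}, \]
with $d=0$ if $J$ vanishes identically.

\begin{thmalph}\label{thm:seifert}
Let $Y$ and $Y'$ be oriented Seifert fibred spaces with orientable bases, with invariants $g,\varepsilon,d$ and $g',\varepsilon',d'$. Suppose that either
\begin{enumerate}
\item $g\geq1$ and $\varepsilon\neq0$, or
\item $\varepsilon=\varepsilon'=0$ and $d=d'$.
\end{enumerate}
Then $Y$ and $Y'$ are rational homology cobordant, smoothly or topologically, if and only if their star-shaped trees agree after all complementary legs are cancelled.
\end{thmalph}

If $\varepsilon=0$, then $J(1)=-e-k/2$. Hence $d=1$ unless $k=-2e$, and in particular whenever the number of singular fibres is odd.

\begin{example*}
The Brieskorn sphere $\Sigma(2,3,7)=M(0;-1;\frac12,\frac13,\frac17)$ is smoothly rational homology cobordant to $S^3=M(0;-1)$, by a theorem of Fintushel and Stern \cite{fintushelstern}. For $g\geq1$, the manifolds $M(g;-1;\frac12,\frac13,\frac17)$ and $M(g;-1)$ still have the same integral homology, but they are not even topologically rational homology cobordant.
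\end{example*}

We do not answer Question \ref{q:main} for all plumbings. We say nothing about graphs with cycles, or with vertices of genus zero and degree at least $3$. Among admissible trees, the one case that we leave open is that of two exceptional trees with $d\neq d'$. The difficulty is that our signature function can then agree after a rescaling. For instance,
\[ M(g;-2;\tfrac12,\tfrac13,\tfrac13,\tfrac56)\qquad\text{and}\qquad M(g;-2;\tfrac23,\tfrac23,\tfrac23) \]
satisfy $J(2n)=J'(n)$ and $J(2n+1)=0$ for all $n$.

\begin{question}
Is $d$ a rational homology cobordism invariant of Seifert fibred spaces with orientable base and Euler number zero?
\end{question}

\subsection{Outline}

Section \ref{sec:legs} contains the construction of the cobordisms and the elementary properties of a function $\Phi_\Gamma$ attached to an admissible tree. In Section \ref{sec:signatures} we show that rational homology cobordisms preserve this function. We prove Theorem \ref{thm:trees} in Section \ref{sec:proofA} and Theorem \ref{thm:seifert} in Section \ref{sec:proofB}.

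\section{Complementary Legs and Sawtooth Functions}\label{sec:legs}

\begin{notation}
For a plumbing tree $\Gamma$, let $\Sigma_v\subset X_\Gamma$ be the zero section at the vertex $v$. We orient these surfaces so that adjacent ones intersect positively. The intersection matrix $Q$ has $Q_{vv}=e_v$, has $Q_{uv}=1$ for adjacent $u$ and $v$, and is zero otherwise. We write $h_v\subset Y_\Gamma$ for a fibre of the circle bundle over $\Sigma_v$, oriented as a meridian of $\Sigma_v$.
\end{notation}

We begin with the cobordism of Lecuona and Aceto \cite{lecuona,aceto}. We include a proof in order to make clear that the genus plays no role.

\begin{prop}\label{prop:cancel}
If $\Gamma_0$ is obtained from $\Gamma$ by cancelling two complementary legs, then there is a smooth rational homology cobordism between $Y_{\Gamma_0}$ and $Y_\Gamma$.
\end{prop}

\begin{proof}
Let the legs be attached to $v$, with fractions $q/p$ and $1-q/p$. Write $Y_{\Gamma_0}=E\cup(D^2\times S^1)$, where $D^2\times S^1$ is a fibred neighbourhood of $h_v$. Then $Y_\Gamma=E\cup N$, where $N$ is obtained from $D^2\times S^1$ by Dehn surgery on two fibres, creating singular fibres with unnormalised invariants $q/p$ and $-q/p$.

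Choose a properly embedded arc $A\subset D^2\times[0,1]$ with both ends in the interior of $D^2\times\{1\}$. The annulus $A\times S^1$ has a neighbourhood $A\times B^2\times S^1$ in $D^2\times[0,1]\times S^1$. Perform the same Dehn surgery, with invariant $q/p$, in every solid torus $\{a\}\times B^2\times S^1$, and call the result $C$. The discs $B^2$ at the two ends of $A$ inherit opposite orientations from $D^2\times\{1\}$, so the top of $C$ is $N$. Thus $W=(E\times[0,1])\cup C$ is a cobordism from $Y_{\Gamma_0}$ to $Y_\Gamma$.

Each of $D^2\times S^1$, $N$ and $C$ has a circle action with finite stabilisers and contractible quotient. In each case the inclusion of a regular orbit is therefore a rational homology equivalence. Hence so are the inclusions of $D^2\times S^1$ and $N$ into $C$, and the Mayer--Vietoris sequence finishes the proof.
\end{proof}

From now on $\Gamma$ is admissible. A real vector $\theta=(\theta_w)$, indexed by the vertices, is \emph{harmonic} if $(Q\theta)_w=0$ at every vertex $w$ which is not a node. Let $H_\Gamma$ be the space of harmonic vectors.

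Consider a bridge $w_1,\dots,w_k$ from a node $v$ to a node $u$, with fraction $q/p$ at $v$. Solving the equations $a_j\theta_{w_j}=\theta_{w_{j-1}}+\theta_{w_{j+1}}$ gives
\begin{equation}\label{eq:chain}
\theta_{w_j}=\frac{r_j\theta_v+r'_j\theta_u}{p},\qquad \theta_{w_1}=\frac{q\theta_v+\theta_u}{p},
\end{equation}
where the $r_j$ and $r'_j$ are positive integers. The same holds for a leg, with $\theta_u$ replaced by $0$. So the values at the nodes are coordinates on $H_\Gamma$, and every $\theta_w$ is a non-zero linear functional on $H_\Gamma$.

Write $u\sim v$ if the nodes $u$ and $v$ are joined by a bridge, and let $q_{vu}/p_{vu}$ be its fraction at $v$. By \eqref{eq:chain}, the functional $\omega_v=(Q\theta)_v$ at a node $v$ is
\begin{equation}\label{eq:omega}
\omega_v=\varepsilon_v\theta_v+\sum_{u\sim v}\frac{\theta_u}{p_{vu}}.
\end{equation}
It is zero if $\Gamma$ is exceptional, and non-zero at every node otherwise.

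\begin{dfn}
The \emph{walls} of $H_\Gamma$ are the hyperplanes $\{\theta_w=n\}$, where $w$ is a vertex and $n\in\Z$. On the complement of the walls, we define
\[ \Phi_\Gamma(\theta)=s^TQs,\qquad\text{where } s_w=\saw{\theta_w}. \]
\end{dfn}

Note that $\Phi_\Gamma(-\theta)=\Phi_\Gamma(\theta)$.

\begin{lemma}\label{lem:phi}
The function $\Phi_\Gamma$ has the following properties.
\begin{enumerate}
\item Away from the walls it is smooth, and
\[ d\Phi_\Gamma=2\sum_{v\text{ a node}}\saw{\theta_v}\,d\omega_v. \]
\item Let $v$ be a node whose legs have fractions $x_1,\dots,x_k$. Let $\theta$ be a point on the wall $\{\theta_v=n\}$ which lies on no other wall. As we cross the wall at $\theta$ in the direction of increasing $\theta_v$, the function $\Phi_\Gamma$ jumps by
\[ -2\sum_{i=1}^k\saw{nx_i}-2\sum_{u\sim v}\saw{\frac{nq_{vu}+\theta_u}{p_{vu}}}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
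The vector $s-\theta$ is locally constant away from the walls, so $d\Phi_\Gamma=2s^TQ\,d\theta$. Since $(Q\theta)_w$ vanishes identically unless $w$ is a node, this gives (1).

For (2), let $S$ be the set of vertices $w$ with $\theta_w\in\Z$ at the given point. For $w\in S$, the functional $\theta_w$ must be proportional to $\theta_v$. By \eqref{eq:chain}, the set $S$ consists of $v$ and some vertices on the legs at $v$, and the constants of proportionality are positive. Put $s^\circ_w=\saw{\theta_w}$ at the given point, and let $1_S$ be the indicator vector of $S$. The vector $s$ tends to $s^\circ+\frac12 1_S$ before the crossing and to $s^\circ-\frac12 1_S$ after it. The jump is therefore
\[ -2\,(1_S)^TQs^\circ=-2\sum_{w\in S}(Qs^\circ)_w. \]
Let $w\in S$ lie on a leg, and let $t_-$ and $t_+$ be the values of $\theta$ at its two neighbours, with $t_+=0$ if $w$ is a leaf. Then $t_-+t_+=-e_w\theta_w$ is an integer, so $(Qs^\circ)_w=\saw{t_-}+\saw{t_+}=0$. Only $(Qs^\circ)_v$ remains, and \eqref{eq:chain} gives its value.
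\end{proof}

The last lemma of this section is a form of the linear independence of cotangent values, due to Chowla and Okada \cite{okada}.

\begin{lemma}\label{lem:independence}
Let $x_1,\dots,x_k$ and $x'_1,\dots,x'_{k'}$ be rational numbers in $(0,1)$ such that
\[ \sum_i\saw{nx_i}=\sum_j\saw{nx'_j}\qquad\text{for all } n\in\Z. \]
Delete from each list all entries equal to $\frac12$, and then as many pairs $x,1-x$ as possible. The remaining lists agree up to order.
\end{lemma}

\begin{proof}
Let $m(x)$ be the multiplicity of $x$ in the first list minus its multiplicity in the second, and put $c(x)=m(x)-m(1-x)$. We have to show that $c=0$. Since the sawtooth function is odd and periodic, $\sum_x c(x)\saw{nx}=0$ for all $n$.

Suppose that $c\neq0$, and let $p$ be the largest denominator in its support. We use the finite Fourier expansion
\[ \saw{\frac{nq}{p}}=\frac{\sqrt{-1}}{2p}\sum_{a=1}^{p-1}\cot\Big(\frac{\pi a}{p}\Big)e^{2\pi\sqrt{-1}\,aqn/p}. \]
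Let $j$ be a unit modulo $p$. Fractions with smaller denominators do not contribute to the frequency $j/p$, so
\[ \sum_{q\in(\Z/p)^\times}c(q/p)\cot\Big(\frac{\pi jq^{-1}}{p}\Big)=0. \]
Multiplying by $\psi(j)$ for a Dirichlet character $\psi$ modulo $p$ and summing over $j$, we get
\[ \Big(\sum_q c(q/p)\psi(q)\Big)\Big(\sum_a\psi(a)\cot\frac{\pi a}{p}\Big)=0. \]
If $\psi$ is odd, then the second factor is $\frac{2p}{\pi}L(1,\psi)$, which is non-zero by Dirichlet's theorem, and so the first factor vanishes. If $\psi$ is even, then the first factor vanishes because $c(1-x)=-c(x)$. Hence $c(q/p)=0$ for all units $q$, contradicting the choice of $p$.
\end{proof}

\section{Signatures of Heisenberg Covers}\label{sec:signatures}

\subsection{Casson--Gordon Invariants of Plumbings}

Let $\ell$ be an odd prime. A character $\chi\colon H_1(M)\to\Z/\ell$ defines a local system $\C_\chi$ on $M$, in which $1\in\Z/\ell$ acts by $e^{2\pi\sqrt{-1}/\ell}$. If $M$ is a compact oriented $4$-manifold, we write $\sign_\chi M$ for the signature of the intersection form on $H_2(M;\C_\chi)$. If $Y$ is a closed oriented $3$-manifold, then some number $r>0$ of copies of $(Y,\chi)$ bound a pair $(M,\chi)$, and the \emph{Casson--Gordon invariant} \cite{cassongordon} is
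\[ \sigma(Y,\chi)=\frac1r\big(\sign_\chi M-\sign M\big). \]
It does not depend on $M$, which may be a topological manifold \cite[Chapter 14B]{wall}. We use two known formulae.

The first is the usual consequence of the $G$-signature theorem for cyclic branched covers \cite{atiyahsinger,rohlin,gilmer}. Let $F_1,\dots,F_m$ be disjoint closed oriented surfaces, smoothly embedded in the interior of a compact oriented smooth $4$-manifold $Z$, and let $Z_0$ be their exterior. Let $\chi\colon H_1(Z_0)\to\Z/\ell$ send the meridian of $F_i$ to $\ell t_i$, where $0<t_i<1$. Then
\begin{equation}\label{eq:branched}
\sigma(\partial Z,\chi)=\sign_\chi Z_0-\sign Z+\sum_i 2t_i(1-t_i)\,F_i\cdot F_i.
\end{equation}

The second is the surgery formula of Cimasoni and Florens \cite[Theorem 6.7]{cimasoniflorens} for the Hopf link, whose multivariable signature is zero. Let $P$ be the plumbing of two positively intersecting spheres with weights $f_1$ and $f_2$. Let $\chi\colon H_1(\partial P)\to\Z/\ell$ send their meridians to $\ell t_1$ and $\ell t_2$, where $0<t_i<1$. Then
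\begin{equation}\label{eq:hopf}
\sigma(\partial P,\chi)=-\sign P+\sum_{i=1}^2 2t_i(1-t_i)f_i-(1-2t_1)(1-2t_2).
\end{equation}

Covers of tree plumbings need not be tree plumbings, so we state the next lemma for general graphs.

\begin{lemma}\label{lem:cg}
Let $X$ be a plumbing of disc bundles over closed oriented surfaces $\Sigma_v$, with Euler numbers $e_v$ and positive intersections, along a finite graph without loops. Multiple edges are allowed. Let $\chi\colon H_1(\partial X)\to\Z/\ell$ satisfy $\chi(h_v)=\ell t_v$ with $0<t_v<1$ for every $v$, and put $s_v=t_v-\frac12$. Then
\[ \sigma(\partial X,\chi)=-\sign X+\frac12\sum_v e_v-2\Big(\sum_v e_vs_v^2+2\sum_{\text{edges } uv}s_us_v\Big). \]
\end{lemma}

\begin{proof}
The complement of the zero sections in $X$ deformation retracts onto $\partial X$, so $\chi$ extends over it. Let $y$ be an intersection point of $\Sigma_u$ and $\Sigma_v$. As $\ell$ is prime, we can choose integers $f_{y,u}$ and $f_{y,v}$ with
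\[ f_{y,u}\,\chi(h_u)+\chi(h_v)=0=\chi(h_u)+f_{y,v}\,\chi(h_v)\quad\text{in }\Z/\ell. \]
Let $P_y$ be the plumbing of two spheres with these weights. The complement of the spheres has a character taking the values $\chi(h_u)$ and $\chi(h_v)$ on the two meridians.

For every $y$, remove small balls around $y\in X$ and around the intersection point in $P_y$, and glue $X$ to $-P_y$ along the resulting $3$-spheres so that the two Hopf links match. This gives a $4$-manifold $Z$ with
\[ \partial Z=\partial X\sqcup\bigsqcup_y(-\partial P_y),\qquad \sign Z=\sign X-\sum_y\sign P_y. \]
The punctured zero sections join up to form disjoint closed surfaces $F_v$, with
\[ F_v\cdot F_v=e_v-\sum_{y\in\Sigma_v}f_{y,v}. \]
The characters agree on the Hopf link complements, so they define a character $\chi$ on the exterior $Z_0$ of the $F_v$.

A circle bundle has vanishing homology with coefficients in $\C_\chi$ if $\chi$ is non-trivial on the fibre. By Mayer--Vietoris, the same is true of $\partial X$ and of each $\partial P_y$. Up to homotopy, $Z_0$ is a union of these spaces along tori on which $\chi$ is non-trivial. Hence $H_*(Z_0;\C_\chi)=0$, and \eqref{eq:branched} becomes
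\[ \sigma(\partial X,\chi)-\sum_y\sigma(\partial P_y,\chi)=-\sign Z+\sum_v2t_v(1-t_v)\,F_v\cdot F_v. \]
When we substitute \eqref{eq:hopf}, all the terms involving $\sign P_y$ or $f_{y,v}$ cancel. We are left with
\[ \sigma(\partial X,\chi)=-\sign X+\sum_v2t_v(1-t_v)e_v-4\sum_{\text{edges } uv}s_us_v, \]
and $t_v(1-t_v)=\frac14-s_v^2$.
\end{proof}

\subsection{Homomorphisms to the Heisenberg Group}

Let $\Gamma$ be admissible, and write $X=X_\Gamma$ and $Y=Y_\Gamma$. By the exact sequence of $(X,Y)$, a class in $H^1(Y)$ extends over $X$ if and only if it vanishes on all the fibres, and the extension is then unique. We denote the space of these classes, with rational coefficients, by
\[ B=\bigoplus_{v\text{ a node}}H^1(\Sigma_v;\Q)\subset H^1(Y;\Q). \]
If $Q$ is non-degenerate, then $B$ is all of $H^1(Y;\Q)$. In general we need to know that a cobordism preserves $B$. Define the \emph{rank} of $\xi\in H^1(Y;\Q)$ to be the rank of the skew-symmetric form $(\beta,\beta')\mapsto\langle\xi\cup\beta\cup\beta',[Y]\rangle$ on $H^1(Y;\Q)$.

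\begin{lemma}\label{lem:cup}
Unless $\Gamma$ is exceptional with a node of genus $1$, the subspace $B$ is the span of the classes of rank at most $2$.
\end{lemma}

\begin{proof}
The space $H^1(\Sigma_v;\Q)$ is spanned by duals of simple closed curves. In $Y$, such a class is dual to the torus lying over the curve, so it has rank at most $2$.

Now let $\xi\notin B$, and put $m_v=\xi(h_v)$. The coboundary of $\xi$ in $H^2(X,Y;\Q)$ is dual to $\pm\sum m_v[\Sigma_v]$. It follows that $Qm=0$, and that
\[ \langle\xi\cup\beta\cup\beta',[Y]\rangle=\pm\sum_v m_v\langle\beta\cup\beta',[\Sigma_v]\rangle\qquad\text{for }\beta,\beta'\in B. \]
So the rank of $\xi$ is at least the sum of $2g_v$ over the nodes with $m_v\neq0$. There is such a node, because $m$ is harmonic and non-zero. If there is only one, then \eqref{eq:omega} and $Qm=0$ force $\Gamma$ to be exceptional, and so its genus is at least $2$. In either case $\xi$ has rank at least $4$.
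\end{proof}

For a commutative ring $R$, the Heisenberg group $\Hei(R)$ is the set $R^3$ with the product
\[ (a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab'). \]
The elements $(0,0,c)$ are central, and the commutator of the two elements above is $(0,0,ab'-a'b)$.

Let $M$ be a compact connected manifold and let $\alpha\in H^1(M;\Z)$. Write $R^2_\alpha$ for the $\pi_1(M)$-module $R^2$ with the action $z\cdot(b,c)=(b,c+\alpha(z)b)$. A map $(\beta,\gamma)\colon\pi_1(M)\to R^2_\alpha$ is a $1$-cocycle exactly when
\[ (\alpha,\beta,\gamma)\colon\pi_1(M)\to\Hei(R) \]
is a homomorphism. The coboundaries are the multiples of $(0,\alpha)$.

\begin{dfn}
A class $\alpha\in H^1(Y;\Z)$ is \emph{good} if it lies in $B$ and its component in $H^1(\Sigma_v;\Q)$ is non-zero for every node $v$.
\end{dfn}

\begin{lemma}\label{lem:heisenberg}
Let $\alpha$ be good. Every homomorphism $(\alpha,\beta,\gamma)\colon\pi_1(Y)\to\Hei(\R)$ sends each fibre $h_v$ to a central element $(0,0,\theta_v)$. The assignment $(\beta,\gamma)\mapsto(\theta_v)$ defines a surjective linear map
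\[ \theta\colon H^1(Y;\R^2_\alpha)\to H_\Gamma. \]
\end{lemma}

\begin{proof}
By van Kampen's theorem, $\pi_1(Y)$ is generated by the $h_v$ and by lifts $a_{v,i},b_{v,i}$, $1\leq i\leq g_v$, of standard generators of $\pi_1(\Sigma_v)$. The relations say that $h_v$ commutes with $a_{v,i}$, with $b_{v,i}$ and with $h_u$ for each neighbour $u$ of $v$, and that, for suitable orderings,
\[ \prod_i[a_{v,i},b_{v,i}]=h_v^{e_v}\prod_{u\text{ adjacent to }v}h_u. \]

Let $v$ be a node. We have $\alpha(h_v)=0$, and $h_v$ commutes with a generator on which $\alpha$ is non-zero. The commutator formula gives $\beta(h_v)=0$. The vector $(\beta(h_w))$ lies in the kernel of $Q$, so it is harmonic, and since it vanishes at the nodes it is zero. Hence all the fibres have central image.

Once this is so, the commutation relations hold automatically, and the remaining relations read
\begin{equation}\label{eq:relation}
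(Q\theta)_v=\sum_i\big(\alpha(a_{v,i})\beta(b_{v,i})-\alpha(b_{v,i})\beta(a_{v,i})\big).
\end{equation}
The right-hand side is zero unless $v$ is a node, so $\theta$ is harmonic. Coboundaries vanish on the fibres, so $\theta$ depends only on the cohomology class. Finally, given any harmonic $\theta$, we can solve \eqref{eq:relation} for the values of $\beta$ at each node separately, because $\alpha$ is good. Setting $\gamma(a_{v,i})=\gamma(b_{v,i})=0$ then defines a homomorphism.
\end{proof}

\subsection{Invariance under Cobordism}

Let $W$ be a topological rational homology cobordism between $Y=Y_\Gamma$ and $Y'=Y_{\Gamma'}$, where both trees are admissible. Suppose that $\alpha\in H^1(W;\Z)$ restricts to a good class on both ends. The module $\R^2_\alpha$ is an extension of two trivial modules. By the five lemma, restriction therefore identifies
\[ V=H^1(W;\R^2_\alpha) \]
with both $H^1(Y;\R^2_\alpha)$ and $H^1(Y';\R^2_\alpha)$. Lemma \ref{lem:heisenberg} gives surjections $\theta\colon V\to H_\Gamma$ and $\theta'\colon V\to H_{\Gamma'}$. They take integer values on the image $\Lambda$ of $H^1(W;\Z^2_\alpha)$, which is a lattice of full rank in $V$. Let $U\subset V$ be the complement of the preimages of the walls of both trees. It is open and dense.

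Let $\ell$ be an odd prime so large that $H_*(W,Y;\F_\ell)=H_*(W,Y';\F_\ell)=0$. Let $\widetilde W$ be the $\ell$-fold cyclic cover of $W$ determined by $\alpha$ modulo $\ell$, with ends $\widetilde Y$ and $\widetilde Y'$. Given $x\in\Lambda$, represent it by an integral cocycle $(\beta,\gamma)$. Since
\[ \gamma(zz')=\gamma(z)+\gamma(z')+\alpha(z)\beta(z'), \]
the reduction of $\gamma$ modulo $\ell$ restricts to a homomorphism
\[ \chi_x\colon\pi_1(\widetilde W)\to\Z/\ell. \]
Every fibre $h_v$ of $Y$ lifts to closed curves in $\widetilde Y$. Its image in the Heisenberg group is central, so $\chi_x$ takes the value $\theta_v(x)$ modulo $\ell$ on all of these lifts. The same holds for $Y'$.

\begin{lemma}\label{lem:covers}
For every $x\in\Lambda$ we have
\[ \sigma(\widetilde Y,\chi_x)=\sigma(\widetilde Y',\chi_x)\qquad\text{and}\qquad H_1(\widetilde Y;\C_{\chi_x})\cong H_1(\widetilde Y';\C_{\chi_x}). \]
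\end{lemma}

\begin{proof}
The module $\F_\ell[\Z/\ell]$ has a filtration whose quotients are trivial modules. Hence an $\ell$-fold cyclic cover of an $\F_\ell$-homology cobordism is again an $\F_\ell$-homology cobordism, and in particular a rational one. We apply this to $\widetilde W\to W$, and then to the cover of $\widetilde W$ determined by $\chi_x$. It follows that the inclusions of $\widetilde Y$ and $\widetilde Y'$ into $\widetilde W$ induce isomorphisms on homology with coefficients in $\C$ and in $\C_{\chi_x}$. This gives the second claim. It also shows that the twisted and the untwisted intersection forms of $\widetilde W$ vanish, which gives the first.
\end{proof}

\begin{prop}\label{prop:invariance}
The function $\Phi_\Gamma\circ\theta-\Phi_{\Gamma'}\circ\theta'$ is constant on $U$.
\end{prop}

\begin{proof}
Fix $\ell$ as above, and let $x\in\Lambda$ satisfy $x/\ell\in U$. The manifold $\widetilde Y$ bounds the cover $\widetilde X$ of $X_\Gamma$ determined by $\alpha$ modulo $\ell$, which is a plumbing as in Lemma \ref{lem:cg}. The Euler numbers of the surfaces lying over $\Sigma_v$ add up to $\ell e_v$, and each intersection point of $X_\Gamma$ has $\ell$ preimages. The character $\chi_x$ is non-zero on every fibre, and at each surface over $\Sigma_v$ the number $s$ in Lemma \ref{lem:cg} is $\saw{\theta_v(x/\ell)}$. Therefore
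\[ \sigma(\widetilde Y,\chi_x)=-\sign\widetilde X+\frac\ell2\sum_ve_v-2\ell\,\Phi_\Gamma(\theta(x/\ell)). \]
Only the last term depends on $x$. There is a similar formula for $\widetilde Y'$, so Lemma \ref{lem:covers} shows that our function is constant on $U\cap\frac1\ell\Lambda$.

Any two points of $U$ can be approximated arbitrarily well by two points of $U\cap\frac1\ell\Lambda$ for the same large prime $\ell$. As the function is continuous on $U$, it takes the same value at both points.
\end{proof}

\section{Proof of Theorem \ref{thm:trees}}\label{sec:proofA}

Proposition \ref{prop:cancel} shows that (3) implies (2), and clearly (2) implies (1). So let $W$ be a topological rational homology cobordism between $Y=Y_\Gamma$ and $Y'=Y_{\Gamma'}$. By Proposition \ref{prop:cancel} we may assume that both trees are reduced, and by symmetry that $\Gamma$ is not exceptional. We will construct an isomorphism $\Gamma\to\Gamma'$.

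If $\Gamma$ has one node, then $b_1(Y)$ is even, and otherwise $b_1(Y)\geq4$. An exceptional tree of genus $1$ gives $b_1=3$, so $\Gamma'$ is not such a tree. Thus Lemma \ref{lem:cup} applies at both ends of $W$. The inclusions induce isomorphisms of rational cohomology rings, so the subspaces $B$ of the two ends correspond to the same subspace of $H^1(W;\Q)$. This subspace is not a finite union of proper subspaces, so it contains an integral class $\alpha$ which is good on both ends. We fix $\alpha$ and use the notation of Section \ref{sec:signatures}. In particular, we regard $\theta_v$ and $\omega_v$ as linear functionals on $V$.

\subsection{Nodes}

Differentiating in Proposition \ref{prop:invariance} and using Lemma \ref{lem:phi}(1), we obtain an equality of $V^*$-valued functions of $x\in U$:
\begin{equation}\label{eq:differential}
\sum_{v\text{ a node of }\Gamma}\saw{\theta_v(x)}\,\omega_v=\sum_{v'\text{ a node of }\Gamma'}\saw{\theta'_{v'}(x)}\,\omega'_{v'}.
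\end{equation}
The functionals $\theta_v$ at the nodes are linearly independent, and the $\omega_v$ are non-zero. So the hyperplanes across which the left-hand side jumps are exactly the $\{\theta_v=n\}$ with $v$ a node and $n\in\Z$, and two of them are parallel only if they belong to the same node. In particular the right-hand side is non-zero. Hence $\Gamma'$ is not exceptional, and the same description applies to it.

We obtain a bijection $v\mapsto v'$ between the nodes of the two trees such that $\{\theta_v\in\Z\}=\{\theta'_{v'}\in\Z\}$. This means that $\theta'_{v'}=\delta_v\theta_v$ with $\delta_v=\pm1$. Comparing the jumps in \eqref{eq:differential} then gives $\omega'_{v'}=\delta_v\omega_v$. By \eqref{eq:omega},
\[ \varepsilon'_{v'}\theta_v+\sum_{u'\sim v'}\frac{\delta_u\delta_v\,\theta_u}{p'_{v'u'}}=\varepsilon_v\theta_v+\sum_{u\sim v}\frac{\theta_u}{p_{vu}}. \]
It follows that $\varepsilon'_{v'}=\varepsilon_v$, and that $u'\sim v'$ if and only if $u\sim v$. When $u\sim v$, we also get $p'_{v'u'}=p_{vu}$ and $\delta_u=\delta_v$.

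Since $\Gamma$ is connected, all the signs $\delta_v$ are equal. From now on we identify the nodes of the two trees, and hence the spaces $H_\Gamma$ and $H_{\Gamma'}$, using the values at the nodes as coordinates. As $\Phi_{\Gamma'}$ is even and $\theta$ is surjective, Proposition \ref{prop:invariance} now says that $\Phi_\Gamma-\Phi_{\Gamma'}$ is constant away from the walls of the two trees.

\subsection{Bridges, Legs and Weights}

Fix a node $v$. Let its legs have fractions $x_i$ in $\Gamma$ and $x'_j$ in $\Gamma'$. The two functions have the same jump across $\{\theta_v=n\}$, so Lemma \ref{lem:phi}(2) gives
\begin{equation}\label{eq:jumps}
\sum_i\saw{nx_i}+\sum_{u\sim v}\saw{\frac{nq_{vu}+\theta_u}{p_{vu}}}=\sum_j\saw{nx'_j}+\sum_{u\sim v}\saw{\frac{nq'_{vu}+\theta_u}{p_{vu}}}
\end{equation}
for every $n\in\Z$ and for generic values of the independent variables $\theta_u$, $u\neq v$.

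Take $n=1$, and vary one $\theta_u$ with $u\sim v$. The left-hand side jumps exactly on $-q_{vu}+p_{vu}\Z$, and the right-hand side exactly on $-q'_{vu}+p_{vu}\Z$. Both $q_{vu}$ and $q'_{vu}$ lie in $[0,p_{vu})$, so they are equal. Thus the two trees have the same bridges.

The sums over $u$ in \eqref{eq:jumps} now cancel for every $n$. The trees are reduced, so Lemma \ref{lem:independence} shows that they have the same legs at $v$, except possibly for those of fraction $\frac12$. Let $\nu$ and $\nu'$ be the numbers of such legs. Two of them would be complementary, so $\nu,\nu'\in\{0,1\}$. The equality $\varepsilon_v=\varepsilon'_v$ becomes $e_v+\nu/2=e'_v+\nu'/2$, and hence $\nu=\nu'$ and $e_v=e'_v$.

\subsection{Genera}

It remains to show that $g_v=g'_v$ for every node $v$. If there is only one node, this follows from $b_1(Y)=2g_v$ and $b_1(Y')=2g'_v$. Otherwise, let $b\geq1$ be the number of bridges at $v$, which is the same in both trees.

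Choose $x\in\Lambda$ such that $\theta_v(x)=0$ and $\theta_u(x)\neq0$ for all the other nodes $u$. Choose $\ell$ as in Section \ref{sec:signatures}, and so large that it divides none of these $\theta_u(x)$ and that $\alpha$ is non-zero modulo $\ell$ on the surface at $v$ in both plumbings. We claim that
\begin{equation}\label{eq:betti}
\dim H_1(\widetilde Y;\C_{\chi_x})=\ell\,(2g_v-2+b).
\end{equation}

Cut $Y$ along one torus for each bridge. This gives one Seifert fibred piece $M_u$ for each node $u$, with regular fibre $h_u$ and one singular fibre for each leg. For $u\neq v$, the character $\chi_x$ is non-trivial on the lifts of $h_u$. The preimages in $\widetilde Y$ of these $M_u$ and of their boundary tori therefore have vanishing twisted homology. By Mayer--Vietoris,
\[ H_1(\widetilde Y;\C_{\chi_x})\cong H_1(\widetilde M_v;\C_{\chi_x}), \]
where $\widetilde M_v$ is the preimage of $M_v$.

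The manifold $\widetilde M_v$ is Seifert fibred over a connected $\ell$-fold cover $S$ of a surface of genus $g_v$ with $b$ boundary components. By \eqref{eq:chain}, the vector $\theta(x)$ vanishes on the legs at $v$. So $\chi_x$ vanishes on all the fibres of $\widetilde M_v$, including the singular ones, and it is pulled back from $S$. It is non-trivial on $S$, because it is non-trivial on the boundary tori of $\widetilde M_v$. Thus $H_0(S;\C_{\chi_x})=H_2(S;\C_{\chi_x})=0$, and the Gysin sequence gives $H_1(\widetilde M_v;\C_{\chi_x})\cong H_1(S;\C_{\chi_x})$. The dimension of this space is minus the Euler characteristic of $S$, which proves \eqref{eq:betti}.

At the nodes we have $\theta'(x)=\pm\theta(x)$, so the same computation applies to $\widetilde Y'$. Lemma \ref{lem:covers} now gives $g_v=g'_v$.\qed

\section{Proof of Theorem \ref{thm:seifert}}\label{sec:proofB}

In this section we treat the centre of a star-shaped tree as its only node, even if it has genus zero. Nothing in Section \ref{sec:legs} depends on the genus. In particular, Proposition \ref{prop:cancel} gives a smooth cobordism when the reduced trees agree. Conversely, let $W$ be a topological rational homology cobordism between $Y$ and $Y'$. Cancellation changes none of $g$, $\varepsilon$ and $J$, so we may assume that the trees $\Gamma$ and $\Gamma'$ are reduced.

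In case (1) we have $2\leq b_1(Y)=b_1(Y')\leq2g'+1$. Hence $g'\geq1$, both trees are admissible, and Theorem \ref{thm:trees} applies.

In case (2) we have $2g+1=b_1(Y)=b_1(Y')=2g'+1$, so $g=g'$. As the Euler number is zero, the line $H_\Gamma$ is the kernel of $Q$. Evaluation on the fibres is therefore a surjection $\theta\colon H^1(W;\R)\to H_\Gamma$, and there is a similar surjection $\theta'$ onto $H_{\Gamma'}$. We now repeat the proofs of Lemma \ref{lem:covers} and Proposition \ref{prop:invariance}, with $W$ in place of $\widetilde W$, with $\Lambda=H^1(W;\Z)$, and with $\chi_x$ equal to $x$ modulo $\ell$. Whenever $\theta(x/\ell)$ lies on no wall, Lemma \ref{lem:cg} gives
\[ \sigma(Y,\chi_x)=-\sign X_\Gamma+\frac12\sum_we_w-2\Phi_\Gamma(\theta(x/\ell)), \]
and we conclude as before that $\Phi_\Gamma\circ\theta-\Phi_{\Gamma'}\circ\theta'$ is constant away from the walls.

Let $t$ and $t'$ be the functionals on $H^1(W;\R)$ given by evaluation on the regular fibres of $Y$ and $Y'$. By Lemma \ref{lem:phi}(2), the function $\Phi_\Gamma\circ\theta$ jumps by $-2J(n)$ across $\{t=n\}$ for $n\in\Z$. It does not jump across any other wall: there the set $S$ in the proof of that lemma contains only vertices on legs, and these contribute zero. Thus the two families of hyperplanes
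\[ \big\{\{t=n\}:J(n)\neq0\big\}\qquad\text{and}\qquad\big\{\{t'=n\}:J'(n)\neq0\big\} \]
coincide. If they are empty, then $J=J'=0$. Otherwise $t'=\lambda t$ for some $\lambda\neq0$, and multiplication by $\lambda$ carries the support of $J$ onto the support of $J'$. So $|\lambda|d=d'$, and the hypothesis $d=d'$ gives $\lambda=\pm1$. Since $\Phi_{\Gamma'}$ is even, comparing the jumps gives $J=J'$ in this case too.

By Lemma \ref{lem:independence}, the trees have the same legs, except possibly for a single leg of fraction $\frac12$. Both Euler numbers are zero and both central weights are integers. It follows that such a leg occurs in both trees or in neither, and that the central weights are equal.\qed

\begin{thebibliography}{99}

\bibitem{aceto} P. Aceto, \emph{Rational homology cobordisms of plumbed manifolds}, Algebr. Geom. Topol. 20 (2020).

\bibitem{atiyahsinger} M. F. Atiyah and I. M. Singer, \emph{The index of elliptic operators: III}, Ann. of Math. 87 (1968).

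\bibitem{cassongordon} A. J. Casson and C. McA. Gordon, \emph{On slice knots in dimension three}, Proc. Sympos. Pure Math. 32, Part 2 (1978).

\bibitem{cha} J. C. Cha, \emph{Link concordance, homology cobordism, and Hirzebruch-type defects from iterated $p$-covers}, J. Eur. Math. Soc. 12 (2010).

\bibitem{cimasoniflorens} D. Cimasoni and V. Florens, \emph{Generalized Seifert surfaces and signatures of colored links}, Trans. Amer. Math. Soc. 360 (2008).

\bibitem{cochrantanner} T. D. Cochran and D. Tanner, \emph{Homology cobordism and Seifert fibered 3-manifolds}, Proc. Amer. Math. Soc. 142 (2014).

\bibitem{doighorn} M. I. Doig and P. D. Horn, \emph{On the intersection ring of graph manifolds}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem{fintushelstern} R. Fintushel and R. J. Stern, \emph{A $\mu$-invariant one homology 3-sphere that bounds an orientable rational ball}, Contemp. Math. 35 (1984).

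\bibitem{gilmer} P. M. Gilmer, \emph{Configurations of surfaces in 4-manifolds}, Trans. Amer. Math. Soc. 264 (1981).

\bibitem{gilmerlivingston} P. M. Gilmer and C. Livingston, \emph{On embedding 3-manifolds in 4-space}, Topology 22 (1983).

\bibitem{harvey} S. L. Harvey, \emph{Homology cobordism invariants and the Cochran--Orr--Teichner filtration of the link concordance group}, Geom. Topol. 12 (2008).

\bibitem{issamccoy} A. Issa and D. McCoy, \emph{On Seifert fibered spaces bounding definite manifolds}, Pacific J. Math. 304 (2020).

\bibitem{kirby} R. Kirby (ed.), \emph{Problems in low-dimensional topology}, in Geometric Topology (Athens, GA, 1993), Amer. Math. Soc., 1997.

\bibitem{lecuona} A. G. Lecuona, \emph{Complementary legs and rational balls}, Michigan Math. J. 68 (2019).

\bibitem{levine} J. P. Levine, \emph{Link invariants via the eta invariant}, Comment. Math. Helv. 69 (1994).

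\bibitem{lisca1} P. Lisca, \emph{Lens spaces, rational balls and the ribbon conjecture}, Geom. Topol. 11 (2007).

\bibitem{lisca2} P. Lisca, \emph{Sums of lens spaces bounding rational balls}, Algebr. Geom. Topol. 7 (2007).

\bibitem{litherland} R. A. Litherland, \emph{Signatures of iterated torus knots}, in Topology of Low-Dimensional Manifolds, Lecture Notes in Math. 722, Springer, 1979.

\bibitem{neumann} W. D. Neumann, \emph{A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves}, Trans. Amer. Math. Soc. 268 (1981).

\bibitem{okada} T. Okada, \emph{On an extension of a theorem of S. Chowla}, Acta Arith. 38 (1980/81).

\bibitem{rohlin} V. A. Rokhlin, \emph{Two-dimensional submanifolds of four-dimensional manifolds}, Funct. Anal. Appl. 5 (1971).

\bibitem{simone} J. Simone, \emph{Classification of torus bundles that bound rational homology circles}, Algebr. Geom. Topol. 23 (2023).

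\bibitem{wall} C. T. C. Wall, \emph{Surgery on Compact Manifolds}, second edition, Amer. Math. Soc., 1999.

\end{thebibliography}

\end{document}
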